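\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title[An elementary construction of Hopf lifts]
{An elementary construction of Hopf lifts\\ for maps in $W^{1,2}(\B;\Sp^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guerra, Lamy and Zemas proved that a map $u\in W^{1,2}(\mathbb B^3;\Sp^2)$ has a
$W^{1,2}$ lift through the Hopf fibration whenever $u^*\omega_{\Sp^2}$ has a primitive
in $L^2$. We give a short proof which uses only mollification, a linear ordinary
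differential equation with smooth coefficients, and Rellich's theorem. It works in
every dimension and realizes any given primitive as the gauge of the lift.
\end{abstract}

\maketitle

\section{Introduction}

The Hopf fibration is the circle bundle
\begin{equation}\label{eq:hopf}
h\colon\Sp^3\subset\C^2\to\Sp^2\subset\C\times\R\,,\qquad
h(z,w)=(2z\bar w,\,|z|^2-|w|^2)\,.
\end{equation}
Let $\B$ be the open unit ball of $\R^n$, $n\ge2$. A \emph{Hopf lift} of
$u\colon\B\to\Sp^2$ is a map $\hat u\colon\B\to\Sp^3$ with $h\circ\hat u=u$.

Smooth maps have smooth lifts because the ball is contractible. In $W^{1,2}$ there is an
obstruction. The area form of $\Sp^2$ satisfies $h^*\omega_{\Sp^2}=2d\theta$ for the
$1$-form $\theta$ in \eqref{eq:theta}, so the \emph{gauge} $2\hat u^*\theta$ of a
$W^{1,2}$ lift is an $L^2$ primitive of $u^*\omega_{\Sp^2}$. Rivi\`ere
\cite[Open Problem~8]{Riviere} asked whether, for $n=3$, the existence of such a
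primitive is also sufficient. Guerra, Lamy and Zemas \cite[Theorem~1.1]{GLZ} showed that
it is. The purpose of this note is to give an elementary and self-contained proof of their
theorem, in the following slightly stronger form.

\begin{theorem}\label{thm:lifting}
Assume that $u\in W^{1,2}(\B;\Sp^2)$ and $\eta\in L^2(\B;\bigwedge^1(\R^n)^*)$ satisfy
\begin{equation}\label{eq:exact}
d\eta=u^*\omega_{\Sp^2}\quad\text{in }\mathcal D'(\B)\,.
\end{equation}
Then $u$ has a Hopf lift $\hat u\in W^{1,2}(\B;\Sp^3)$, which can be chosen so that
$2\hat u^*\theta=\eta$.
\end{theorem}

The proof in \cite{GLZ} rests on Bethuel's characterization \cite{Bethuel} of the strong
closure of smooth maps in $W^{1,2}(\mathbb B^3;\Sp^2)$. The smooth approximations are
lifted as in \cite{HR}, and the lifts are controlled by $L^p$ Hodge theory and an elliptic
estimate with $L^1$ data. None of these results is needed here. We regard $\Sp^3$ as the
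unit quaternions and obtain the lift from the linear system
\begin{equation}\label{eq:system}
dg=Ag\,,\qquad A=\tfrac12(u\times du-u\eta)\,,
\end{equation}
for which \eqref{eq:exact} is the condition of zero curvature.

The idea of lifting Sobolev maps by integrating a flat connection is due to Auckly and
Kapitanski, who applied it to maps of finite Faddeev energy \cite{AK10}. Up to conventions,
the form $A$ and its curvature also appear in the introduction of \cite{Riviere}. One could
solve \eqref{eq:system}, and so obtain Theorem~\ref{thm:lifting}, from the nonlinear
Poincar\'e lemma for flat $L^2$ connections \cite[Lemma~3]{AK03}, which is the closest
earlier result. The work then lies in the proof of that lemma. It selects a flag of slices
on which the connection, its brackets and their mollifications behave well, integrates
equations with rough coefficients in one direction after another, and identifies the
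transversal weak derivatives at each stage.

Our simplification is to integrate only smooth connections, and not to ask that they be
flat. We mollify $u$ and $\eta$, giving up both the constraint $|u|=1$ and
\eqref{eq:exact}. This creates a curvature which is small in $L^1$, and
Lemma~\ref{lem:gauge} shows that smallness in $L^1$ is enough. The lemma combines two
classical devices: the radial gauge (see, \textit{e.g.}, \cite{Uhlenbeck}), and averaging
over the centre, as Iwaniec and Lutoborski \cite{IL} did for the linear Poincar\'e lemma.

As in \cite[Theorem~1.2]{GLZ}, lifting yields an approximation property, which is the
subject of \cite[Open Problem~7]{Riviere}. Since our lift has gauge exactly $\eta$, the
correction by closed forms made in \cite{GLZ} can be omitted.

\begin{theorem}\label{thm:approximation}
Every pair $(u,\eta)$ as in Theorem~\ref{thm:lifting} is the strong limit in
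$W^{1,2}\times L^2$ of pairs $(u_m,\eta_m)\in C^\infty(\B;\Sp^2)\times\Omega^1(\B)$ with
$d\eta_m=u_m^*\omega_{\Sp^2}$.
\end{theorem}

\section{Preliminaries}

\subsection{Quaternion-valued differential forms}

We identify $\R^3$ with the imaginary part of the quaternions $\HH$, with basis
$\qi,\qj,\qk$. Thus $\bar a=-a$ and $ab=-a\cdot b+a\times b$ for $a,b\in\R^3$.
Multiplication by a unit quaternion, on either side, preserves the Euclidean inner product
$\langle\cdot,\cdot\rangle$ of $\HH$. For $\HH$-valued $1$-forms
$A=\sum_jA_j\,dx^j$ and $B=\sum_jB_j\,dx^j$ we write
\[
A\wedge B=\sum_{j<\ell}(A_jB_\ell-A_\ell B_j)\,dx^j\wedge dx^\ell\,,
\qquad F_A:=dA-A\wedge A\,,
\]
and we call $F_A$ the curvature of $A$.

For $u\in W^{1,2}(\B;\Sp^2)$, the pullback of the area form is the integrable $2$-form
\[
u^*\omega_{\Sp^2}=\sum_{j<\ell}u\cdot(\partial_ju\times\partial_\ell u)\,dx^j\wedge dx^\ell\,.
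\]
Each $\partial_ju$ is orthogonal to $u$, so $\partial_ju\times\partial_\ell u$ is parallel
to $u$. Hence, almost everywhere,
\begin{equation}\label{eq:algebra}
u^2=-1\,,\qquad u\,du=-du\,u=u\times du\,,\qquad du\wedge du=2u\,(u^*\omega_{\Sp^2})\,.
\end{equation}

We shall pass to the limit in products by the following consequence of dominated
convergence. If $|f_m|\le1$, $f_m\to f$ a.e., and $\varphi_m\to\varphi$ in $L^p$ with
$1\le p<\infty$, then
\begin{equation}\label{eq:product}
f_m\varphi_m\to f\varphi\quad\text{and}\quad\varphi_mf_m\to\varphi f\quad\text{in }L^p\,.
\end{equation}

\subsection{The Hopf map}

We identify $(z,w)=(x^1+ix^2,x^3+ix^4)\in\C^2$ with the quaternion
$q=x^1+x^4\qi+x^3\qj+x^2\qk$. Multiplying out gives
\[
q\qk\bar q=2(x^1x^3+x^2x^4)\,\qi+2(x^2x^3-x^1x^4)\,\qj+(|z|^2-|w|^2)\,\qk\,,
\]
so \eqref{eq:hopf} becomes $h(q)=q\qk\bar q$. On $\Sp^3$ we set
\begin{equation}\label{eq:theta}
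\theta:=-\langle q\qk,dq\rangle=x^2dx^1-x^1dx^2+x^4dx^3-x^3dx^4\,.
\end{equation}
The sign is opposite to that in \cite{GLZ}. It is chosen so that, with $\Sp^2$ oriented by
the outer normal,
\begin{equation}\label{eq:dtheta}
h^*\omega_{\Sp^2}=2d\theta\,.
\end{equation}
To check this, note that both sides are invariant under left multiplication by a unit
quaternion, which changes $h$ by a rotation. At $q=1$ we have $dx^1=0$, $h=\qk$ and
$dh=2\qi\,dx^3-2\qj\,dx^4$, so both sides equal $-4\,dx^3\wedge dx^4$.

\subsection{An estimate for smooth connections}

The equation $dg=Ag$ can be solved up to an error controlled by the curvature, whatever the
size of $A$.

\begin{lemma}\label{lem:gauge}
For every smooth $\R^3$-valued $1$-form $A$ on $\overline{\B}$ there is
$g\in C^\infty(\overline{\B};\Sp^3)$ with
\[
\|dg-Ag\|_{L^1(\B)}\le C\,\|F_A\|_{L^1(\B)}\,,
\]
where $C$ depends only on $n$.
\end{lemma}

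\begin{proof}
Given $a\in\B$, let $\gamma(t,x):=(1-t)a+tx$ on $[0,1]\times\overline{\B}$, and write
\[
\gamma^*A=\alpha\,dt+\sum_j\beta_j\,dx^j\,,\qquad
\alpha=A(\gamma)[x-a]\,,\quad\beta_j=tA_j(\gamma)\,.
\]
Let $G(t,x)\in\HH$ solve the linear equation
\[
\partial_tG=\alpha G\,,\qquad G(0,x)=1\,.
\]
Then $G$ is smooth in $(t,x)$. As $\alpha$ is imaginary, we have
$\partial_t\bar G=-\bar G\alpha$, hence $\partial_t(\bar GG)=0$ and $|G|=1$. By the Leibniz
rule,
\begin{align*}
\partial_t\big(\bar G(\partial_jG-\beta_jG)\big)
&=-\bar G\,\big(\partial_t\beta_j-\partial_j\alpha-\alpha\beta_j+\beta_j\alpha\big)\,G\\
&=-\bar G\,F_A(\gamma)[x-a,\,te_j]\,G\,,
\end{align*}
where the second equality is the $dt\wedge dx^j$ component of $F_{\gamma^*A}=\gamma^*F_A$.
At $t=0$ both $\partial_jG$ and $\beta_j$ vanish. Integrating in $t$, we find that
$g:=G(1,\cdot)$ satisfies
\[
\|dg-Ag\|_{L^1(\B)}\le C\,\Phi(a)\,,\qquad
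\Phi(a):=\int_0^1\!\!\int_{\B}|F_A|\big((1-t)a+tx\big)\,dx\,dt\,.
\]

It remains to choose $a$. For each $t\in[0,1]$,
\[
\int_{\B}\int_{\B}|F_A|\big((1-t)a+tx\big)\,dx\,da\le2^n\,|\B|\,\|F_A\|_{L^1(\B)}\,.
\]
This follows by substituting $y=(1-t)a+tx\in\B$ for $x$ if $t\ge\frac12$, and for $a$ if
$t<\frac12$; in both cases the Jacobian is at least $2^{-n}$. Thus the mean of $\Phi$ over
$\B$ is at most $2^n\|F_A\|_{L^1(\B)}$, and we take a point $a$ at which $\Phi$ does not
exceed its mean.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Consider the $\R^3$-valued $L^2$ form
\[
A:=\tfrac12(u\times du-u\eta)=\tfrac12\,u\,(du-\eta)\,.
\]
By \eqref{eq:algebra}, we have almost everywhere
\begin{equation}\label{eq:Au}
2Au=\eta+du\,,\qquad 2uA=\eta-du\,,
\end{equation}
and therefore
\begin{equation}\label{eq:AA}
4A\wedge A=(2Au)\wedge(du-\eta)=du\wedge du-2\,du\wedge\eta\,.
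\end{equation}

For $m\ge2$, pull back $u$ and $\eta$ by the dilation $x\mapsto(1-\frac1m)x$ and convolve
with a standard nonnegative mollifier of radius $\frac1m$. This gives smooth maps
$v_m\colon\overline{\B}\to\R^3$ with $|v_m|\le1$, and smooth $1$-forms $\zeta_m$ on
$\overline{\B}$. Both operations commute with $d$, and $d\eta\in L^1$ by \eqref{eq:exact}.
So, along a subsequence,
\[
v_m\to u\ \text{ in }W^{1,2}\text{ and a.e.}\,,\qquad
\zeta_m\to\eta\ \text{ in }L^2\,,\qquad
d\zeta_m\to d\eta\ \text{ in }L^1\,.
\]
The smooth $\R^3$-valued forms $A_m:=\frac12(v_m\times dv_m-v_m\zeta_m)$ converge to $A$ in
$L^2$ by \eqref{eq:product}, and their curvatures are given by
\[
4F_{A_m}=2\,dv_m\wedge dv_m-2\,dv_m\wedge\zeta_m-2v_m\,d\zeta_m-4A_m\wedge A_m\,.
\]
Each term on the right converges in $L^1$: the third by \eqref{eq:product}, and the others
as products of sequences converging in $L^2$. Using \eqref{eq:AA}, then \eqref{eq:algebra}
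and \eqref{eq:exact}, we get
\[
4F_{A_m}\to du\wedge du-2u\,d\eta=2u\,(u^*\omega_{\Sp^2}-d\eta)=0\quad\text{in }L^1\,.
\]

Lemma~\ref{lem:gauge} now provides smooth maps $g_m\colon\overline{\B}\to\Sp^3$ with
$dg_m-A_mg_m\to0$ in $L^1$. They are bounded in $W^{1,1}$, so by Rellich's theorem a
subsequence converges in $L^1$ and a.e.\ to a map $g\colon\B\to\Sp^3$. By
\eqref{eq:product} we have $A_mg_m\to Ag$ in $L^2$. Hence $dg=Ag$ as distributions, and in
particular $g\in W^{1,2}(\B;\Sp^3)$.

The Leibniz rule in $W^{1,2}\cap L^\infty$ and \eqref{eq:Au} give
\[
d(\bar gug)=\bar g\,(-Au+du+uA)\,g=0\,.
\]
Thus $\bar gug$ is a constant in $\Sp^2$. Since $h$ is onto, this constant equals
$q\qk\bar q$ for some $q\in\Sp^3$. The map $\hat u:=gq\in W^{1,2}(\B;\Sp^3)$ is the
required lift, because
\[
h\circ\hat u=g\,(q\qk\bar q)\,\bar g=u\,.
\]
Finally, $\hat u\qk=u\hat u$ and $d\hat u=A\hat u$, so that
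$2\hat u^*\theta=-2\langle u\hat u,A\hat u\rangle=-2\langle u,A\rangle=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approximation}]
Following \cite{GLZ}, we use the theorem of Bethuel and Zheng \cite[Theorem~1]{BZ} that
smooth maps are strongly dense in $W^{1,p}(\B;\Sp^N)$ when $1\le p<N$. We apply it, with
$p=2$ and $N=3$, to the lift $\hat u$ of Theorem~\ref{thm:lifting}, and obtain
$\hat u_m\in C^\infty(\B;\Sp^3)$ converging to $\hat u$ in $W^{1,2}$ and a.e. Set
\[
u_m:=h\circ\hat u_m=\hat u_m\qk\,\overline{\hat u_m}\,,\qquad
\eta_m:=2\hat u_m^*\theta=-2\langle\hat u_m\qk,d\hat u_m\rangle\,.
\]
Then $d\eta_m=u_m^*\omega_{\Sp^2}$ by \eqref{eq:dtheta}. By the Leibniz rule and
\eqref{eq:product}, we have $u_m\to h\circ\hat u=u$ in $W^{1,2}$ and
$\eta_m\to2\hat u^*\theta=\eta$ in $L^2$.
\end{proof}

\end{document}
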